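\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[On Gorenstein singularities of codimension four]
{On smoothings of Gorenstein singularities of codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are normal Gorenstein surface singularities in
$(\C^6,0)$ and isolated Gorenstein threefold singularities in $(\C^7,0)$
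which admit no smoothing. They are defined by nine equations, and their
embedding dimensions are the least possible. The proof rests on estimates
for the cotangent cohomology of cones over del Pezzo varieties of degree
six, pulled back by a power map. By linkage we also obtain non-smoothable
Cohen-Macaulay surface and threefold singularities defined by five equations.
\end{abstract}
\maketitle

\section{Introduction}

Whether an isolated singularity can be smoothed is one of the first questions
of deformation theory. The answer is positive in low dimension when a
structure theorem allows one to perturb the equations freely. This is so for
complete intersections, for Cohen-Macaulay singularities of codimension two
and dimension at most three, and for Gorenstein singularities of codimension
three and dimension at most six (cf.\ \cite{BE}, \cite{Wd} and the survey
\cite{Gr}). For Gorenstein ideals of codimension four there is Reid's
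structure theory \cite{Re}, but it does not provide such perturbations.

In codimension four, non-smoothable Gorenstein singularities are known in
dimension zero \cite{Ia2} and in dimensions four and five, where the cones
over $\PP^1\times\PP^1\times\PP^1$ and $\PP^2\times\PP^2$ are rigid. For
surfaces and threefolds the examples that we know from the literature have
larger codimension (cf.\ Remark \ref{rm:final}). Here we settle these two
cases. We show in Theorem \ref{th:main} that there are non-smoothable normal
Gorenstein surface singularities in $(\C^6,0)$ and non-smoothable isolated
Gorenstein threefold singularities in $(\C^7,0)$. They have nine equations and
sixteen relations, as do the two rigid cones.

We start from the cone $X$ over an elliptic normal sextic, resp.\ over the del
Pezzo surface of degree six. It is smoothable but obstructed. Let $Z$ be its
pull-back by the map which raises each coordinate to the $q$-th power. The
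obstruction space of $Z$ is then spread over a long range of degrees. If we
deform $Z$ only in degrees $\ge w$, we meet only the obstructions of degrees
$\ge 2w$. By Theorem \ref{th:est}, for suitable $q$ and $w$ these deformations
form a family of larger dimension than any smoothing component. Our examples
are general members of this family.

Proving non-smoothability by exhibiting too large a family goes back to
Iarrobino \cite{Ia1} and Mumford \cite{Mu}. To bound the smoothing components
we use the theorems of Greuel and Looijenga \cite{GL} and of Wahl \cite{Wa1}.
The computation of obstruction spaces by hyperplane sections follows Behnke and
Christophersen \cite{BC}.

We work over $\C$. The codimension of a singularity is its embedding dimension
minus its dimension.

\section{Deformations and smoothing components}

We collect the facts that we need, referring to \cite{GLS} and \cite{Gr} for
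deformations and to \cite{An} for cotangent cohomology.

An isolated singularity $X\subset(\C^n,0)$ has a semi-universal deformation.
Its base $B$ has tangent space $T^1_X$, and we put $\tau=\dim_\C T^1_X$. A
\emph{smoothing} is a one-parameter deformation $t:\cX\to(\C,0)$ with smooth
fibres for $t\neq0$. An irreducible component of $B$ is a \emph{smoothing
component} if its general fibre is smooth. By openness of versality, a point
$b$ of a small representative of $B$ lies on a smoothing component if and only
if all singular points of the fibre over $b$ are smoothable.

Let $P$ be a polynomial or convergent power series ring, let $X$ have the ring
$R=P/I$, and put $N_X=\Hom_R(I/I^2,R)$. Then $T^1_X$ is the cokernel of the
Jacobian map $R^n\to N_X$, and
\[
T^1(R/P;R)=N_X,\qquad T^i(R/P;R)=T^i_X\quad(i\ge2).
\]
For a cone these modules are graded. We write $N_{X,j}$ and $T^i_{X,j}$ for the
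parts of degree $j$, and $T^i_{X,<w}$, $T^i_{X,\ge w}$ for the corresponding
sums. If $P'$ is a second such ring, finite and free over $P$, and $X'$ has the
ring $R\otimes_PP'$, then flat base change gives
\begin{equation}\label{eq:bc}
N_{X'}\cong N_X\otimes_PP',\qquad T^i_{X'}\cong T^i_X\otimes_PP'\quad(i\ge2).
\end{equation}

Let $\cX\subset\C^n\times\C$ be a deformation of $X$ with parameter $t$. The
sequence $0\to\cO_\cX\xrightarrow{t}\cO_\cX\to\cO_X\to0$ induces the exact
sequences
\begin{gather}
N_\cX\to N_X\to T^2_\cX\xrightarrow{t}T^2_\cX\to T^2_X\to
T^3_\cX\xrightarrow{t}T^3_\cX\to T^3_X\to T^4_\cX\xrightarrow{t}T^4_\cX,
\label{eq:long}\\
T^0_{\cX/\C}\to T^0_X\to T^1_{\cX/\C}\xrightarrow{t}T^1_{\cX/\C}\to T^1_X\to
T^2_\cX\xrightarrow{t}T^2_\cX.\label{eq:rel}
\end{gather}

\begin{lemma}\label{lm:beta}
Let $t:\cX\to(\C,0)$ be a smoothing of a normal isolated singularity $X$, and
let $\beta$ be the dimension of the smoothing component on which it takes
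place.
\begin{enumerate}
\item[1.] $\tau-\beta=\dim_\C\ker(t:T^2_\cX\to T^2_\cX)$.
\item[2.] $\tau-\beta\ge\dim_\C T^2_X-\dim_\C T^3_X$.
\item[3.] If $X$ is a Gorenstein surface singularity, then $\beta$ does not
depend on the smoothing.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \cite{GL} we have $\beta=\dim_\C\Coker(T^0_{\cX/\C}\to T^0_X)$. The space
$T^1_{\cX/\C}$ is finite dimensional, since $t$ is smooth outside $0$. So the
kernel and the cokernel of $t$ on it have the same dimension, which is $\beta$
by \eqref{eq:rel}. The formula follows from the right half of \eqref{eq:rel}.

2. For $i\ge2$ the space $T^i_\cX$ is finite dimensional too. Let $e_i$ be the
common dimension of the kernel and the cokernel of $t$ on it. By
\eqref{eq:long} we have $\dim_\C T^2_X=e_2+e_3$ and $\dim_\C T^3_X=e_3+e_4$.
Hence $\tau-\beta=e_2\ge\dim_\C T^2_X-\dim_\C T^3_X$.

3. This is \cite[Theorem 3.13]{Wa1}. The conjectures assumed there have since
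been proved; the unconditional statement is in \cite[Theorem 1.1]{Wa2}.
\end{proof}

\section{Cotangent cohomology for the Segre cone and its sections}

Let $Y=\PP^1\times\PP^1\times\PP^1\subset\PP^7$ be the Segre variety and
$X_4\subset\C^8$ the cone over it. The graded ring $R$ of $X_4$ is Gorenstein
of dimension four with $\omega_R=R(-2)$. Its ideal is minimally generated by
nine quadrics.

\begin{lemma}\label{lm:segre}
We have $T^1_{X_4}=0$ and $T^3_{X_4}=0$. The space $T^2_{X_4}$ has dimension
two and lies in degree $-2$. The space $T^4_{X_4}$ has dimension one and lies
in degree $-4$.
\end{lemma}

\begin{proof}
Put $\Omega=\Omega^1_R$. The higher cotangent homology modules of $R$ have
finite length and $R$ has depth four. Hence $T^i_{X_4}=\Ext^i_R(\Omega,R)$ for
$i\le4$, and local duality gives
\begin{equation}\label{eq:dual}
T^i_{X_4,j}\cong\big(H^{4-i}_\m(\Omega)_{-2-j}\big)^*,\qquad i\le4.
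\end{equation}

For $p\ge1$ we have $H^{p+1}_\m(\Omega)_j=H^p(Y,\mathcal P(j))$, where
\[
0\to\Omega^1_Y\to\mathcal P\to\cO_Y\to0
\]
is the extension given by the hyperplane class. The bundle $\Omega^1_Y(j)$ is
the sum of $\cO(j-2,j,j)$ and its two permutations. By the K\"unneth formula,
$H^1(\cO_Y(j))$, $H^2(\cO_Y(j))$ and $H^2(\Omega^1_Y(j))$ vanish for all $j$,
while $H^1(\Omega^1_Y(j))$ is $\C^3$ for $j=0$ and zero otherwise. Thus
$H^3_\m(\Omega)=0$, and $H^2_\m(\Omega)$ is the quotient of $H^1(\Omega^1_Y)$
by the hyperplane class, placed in degree $0$. This gives $T^1$ and $T^2$.

The modules $H^0_\m(\Omega)$ and $H^1_\m(\Omega)$ are the kernel and the
cokernel of $\Omega\to\Omega^{**}$. To compute them we use that $R$ is the
algebra of the semigroup
\[
S=\{(j;a_1,a_2,a_3)\in\Z^4\mid 0\le a_i\le j\}.
\]
It is generated by the eight vertices $v=(1;\epsilon)$,
$\epsilon\in\{0,1\}^3$, of a cube, subject to the relations of the form
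$v_1+v_2=v_3+v_4$. Both $\Omega$ and $\Omega^{**}$ are graded by
$S\setminus\{0\}$. Fix $u=(j;a)\in S\setminus\{0\}$, and let $F$ be the
smallest face of the cube containing $a/j$. A vertex $v$ belongs to $F$ if and
only if $u-v\in S$. Therefore $\Omega_u$ is spanned by symbols $[v]$, one for
each vertex of $F$, subject to
\begin{equation}\label{eq:relations}
[v_1]+[v_2]=[v_3]+[v_4]\quad\text{if } v_1+v_2=v_3+v_4
\text{ and } u-v_1-v_2\in S.
\end{equation}
On the other hand, $\Omega^{**}_u$ is the subspace of $\C^4$ spanned by the
vertices of $F$ (cf.\ \cite[\S4]{Da}), and the natural map sends $[v]$ to $v$.
It is surjective, so $H^1_\m(\Omega)=0$.

If $F$ is a vertex or an edge, its vertices are linearly independent. If $F$ is
a square, they satisfy one linear relation, and this occurs in
\eqref{eq:relations}. In these cases the map is injective.

If $F$ is the whole cube, its vertices satisfy four independent linear
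relations. The equation $v_1+v_2=(2;1,1,1)$ contributes three independent
relations to \eqref{eq:relations}. If $j=2$, then $u=(2;1,1,1)$ and there are
no others. If $j\ge3$, then $a_1\le j-2$ or $a_1\ge2$, so
\eqref{eq:relations} also contains the relation of the square $\epsilon_1=0$
or of the square $\epsilon_1=1$. This relation is independent of the first
three, because those have equal coefficients at opposite vertices of the cube.
Hence $H^0_\m(\Omega)$ has dimension one and lies in degree $2$. By
\eqref{eq:dual} this gives $T^3$ and $T^4$.
\end{proof}

We choose general linear coordinates $y_1,\dots,y_8$ on $\C^8$. By Bertini's
theorem, $Y$ is then transversal to all coordinate subspaces of $\PP^7$. For
$d=2,3$ we put $n=d+4$ and
\[
X_d=X_4\cap\{y_{n+1}=\dots=y_8=0\}\subset\C^n.
\]
This is a Gorenstein cone of dimension $d$, defined by nine linearly
independent quadrics. Outside $0$ it is smooth and transversal to all
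coordinate subspaces of $\C^n$. The following constants will be used:
\[
\begin{array}{c|cccc}
d&n&\nu&\theta&\kappa\\ \hline
2&6&12&3&2\\
3&7&10&2&1
\end{array}
\]

\begin{lemma}\label{lm:sections}
For $d=2,3$ the following holds.
\begin{enumerate}
\item[1.] $N_{X_d,j}=0$ for $j\le-2$, $\dim_\C N_{X_d,-1}\le\nu$ and
$\dim_\C N_{X_d,0}\le64$.
\item[2.] $T^2_{X_d}$ has dimension $\theta$ and lies in degree $-2$.
\item[3.] $T^3_{X_3}$ has dimension one and lies in degree $-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T^1_{X_4}=0$, the module $N_{X_4}$ is a quotient of $R(1)^8$. So it
vanishes in degrees $\le-2$, and it has dimension at most $8$, resp.\ $64$, in
degree $-1$, resp.\ $0$.

We apply \eqref{eq:long} to $\cX=X_{d+1}$ with $t=y_{n+1}$, noting that $t$
annihilates any module which lies in a single degree. For $d=3$, Lemma
\ref{lm:segre} yields
\[
N_{X_4}\to N_{X_3}\to T^2_{X_4}(-1)\to0,\qquad
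T^2_{X_3}\cong T^2_{X_4},\qquad T^3_{X_3}\cong T^4_{X_4}(-1).
\]
This proves all statements for $X_3$. For $d=2$ we then get
\[
N_{X_3}\to N_{X_2}\to T^2_{X_3}(-1)\to0,\qquad
0\to T^2_{X_3}\to T^2_{X_2}\to T^3_{X_3}(-1)\to0,
\]
which proves those for $X_2$.
\end{proof}

The cone $X_3$ is toric, and its $T^1$ and $T^2$ are known from \cite{Al}.

\section{Estimating $T^1$ and $T^2$}

Let $d\in\{2,3\}$, let $n,\nu,\theta,\kappa$ be as in the table, and fix an
integer $q\ge1$. We use the notations

\smallskip
\begin{tabular}{ll}
$\psi$: & the map $\C^n\to\C^n$,
$(x_1,\dots,x_n)\mapsto(x_1^q,\dots,x_n^q)$;\\
$Z$: & the cone $\psi^{-1}(X_d)$, graded by $\deg x_i=1$;\\
$\tau$: & the dimension of $T^1_Z$;\\
$s(j)$: & the number of monomials $x^\alpha$ of degree $\le j$ with all
$\alpha_i<q$.
\end{tabular}

\smallskip\noindent
By inclusion and exclusion,
\begin{equation}\label{eq:s}
s(j)=\sum_{0\le k\le j/q}(-1)^k\binom nk\binom{j-kq+n}{n}.
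\end{equation}

\begin{theorem}\label{th:est}
The cone $Z$ has the following properties.
\begin{enumerate}
\item[1.] $Z$ is Gorenstein of dimension $d$, smooth outside $0$, and defined
by nine linearly independent forms of degree $2q$.
\item[2.] For $1\le w\le q$,
\begin{itemize}
\item[(i)] $\dim_\C T^1_{Z,<w}\le\nu\,s(q+w-1)+64\,s(w-1)$;
\item[(ii)] $\dim_\C T^2_{Z,\ge2w}=\theta\,s\big(n(q-1)-2q-2w\big)$.
\end{itemize}
\item[3.] Every smoothing component of $Z$ has dimension at most
$\tau-\kappa q^n$.
\item[4.] The inequality
\begin{equation}\label{eq:key}
\dim_\C T^1_{Z,<w}+\dim_\C T^2_{Z,\ge2w}<\kappa q^n
\end{equation}
holds for $(d,q,w)=(2,4,1)$ and $(3,8,7)$. For both values of $d$ it also holds
with $w=q$ for all sufficiently large $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The map $\psi$ is finite and flat, and its fibres are complete
intersections. So $Z$ is Gorenstein of dimension $d$, and it is defined by the
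pull-backs of the nine quadrics. The image of the differential of $\psi$ at $x$
is the smallest coordinate subspace containing $\psi(x)$. Hence $\psi$ is
transversal to $X_d\setminus\{0\}$, and $Z\setminus\{0\}$ is smooth.

2. The ring $\C[x]$ is free over $\C[y]$. The $q^n$ monomials $x^\alpha$ with
all $\alpha_i<q$ form a basis. In \eqref{eq:bc}, an element of degree $j$
tensored with $x^\alpha$ has degree $qj+|\alpha|$. As $w\le q$, only
$N_{X_d,-1}$ and $N_{X_d,0}$ contribute to $N_Z$ in degrees $<w$. Since $T^1_Z$
is a quotient of $N_Z$, (i) follows from Lemma \ref{lm:sections}.1.

By Lemma \ref{lm:sections}.2, the dimension of $T^2_{Z,\ge2w}$ is $\theta$
times the number of basis monomials with $|\alpha|\ge2q+2w$. Replacing each
$\alpha_i$ by $q-1-\alpha_i$ gives (ii).

3. Let $d=3$. By \eqref{eq:bc} and Lemma \ref{lm:sections} we have
$\dim_\C T^2_Z=2q^7$ and $\dim_\C T^3_Z=q^7$. So Lemma \ref{lm:beta}.2 gives
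$\tau-\beta\ge q^7$ for every smoothing component.

Let $d=2$. Consider
\[
\cZ=(\psi\times\mathrm{id})^{-1}(X_3)\subset\C^6\times\C,
\]
a deformation of $Z$ with parameter $t=y_7$. The transversality argument of 1.\
shows that $\cZ$ is smooth where $t\neq0$. Moreover $t$ is a submersion there,
because $\cZ$ is invariant under the $\C^*$-action with weights
$(1,\dots,1,q)$. So $\cZ$ is a smoothing. By \eqref{eq:bc}, the module
\[
T^2_\cZ\cong T^2_{X_3}\otimes_{\C[y_1,\dots,y_6,t]}\C[x_1,\dots,x_6,t]
\]
has dimension $2q^6$ and is annihilated by $t$. Lemma \ref{lm:beta}.1 gives
$\tau-\beta=2q^6$ for this smoothing, and Lemma \ref{lm:beta}.3 gives it for
all smoothings.

4. For $(d,q,w)=(2,4,1)$, formula \eqref{eq:s} gives $s(0)=1$ and
\[
s(4)=210-6=204,\qquad s(8)=3003-6\cdot210+15=1758.
\]
By 2., the left side of \eqref{eq:key} is at most
\[
12\cdot204+64+3\cdot1758=7786<8192=2\cdot4^6.
\]
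For $(d,q,w)=(3,8,7)$ we find $s(6)=1716$ and
\begin{align*}
s(14)&=116280-7\cdot1716=104268,\\
s(19)&=657800-7\cdot31824+21\cdot120=437552.
\end{align*}
The left side of \eqref{eq:key} is at most
\[
10\cdot104268+64\cdot1716+2\cdot437552=2027608<2097152=8^7.
\]
Finally let $w=q\to\infty$. For fixed integers $k\ge1$ and $c$, formula
\eqref{eq:s} shows that
\[
\frac{s(kq+c)}{q^n}\longrightarrow
\frac1{n!}\sum_{i<k}(-1)^i\binom ni(k-i)^n.
\]
Hence the sum of the right sides in 2., divided by $q^n$, tends to
\[
\frac{12\cdot58+64+3\cdot58}{720}=\frac{934}{720}<2,\quad\text{resp.}\quad
\frac{10\cdot121+64+2\cdot1312}{5040}=\frac{3898}{5040}<1,
\]
for $d=2$, resp.\ $d=3$.
\end{proof}

\begin{remark}
The mechanism behind \eqref{eq:key} is familiar from jet schemes (cf.\
\cite{Mus}). A system of homogeneous quadratic equations, solved in an Artin
algebra, is satisfied by all vectors with entries in an ideal of square zero.
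These solutions can outnumber the ones coming from smooth points. In our case
the algebra is $\C[x]/(x_1^q,\dots,x_n^q)$. This analogy is not used in the
proofs.
\end{remark}

\section{Applications to non-smoothable singularities}

We first turn an inequality such as \eqref{eq:key} into a criterion for the
existence of non-smoothable singularities.

\begin{proposition}\label{pr:crit}
Let $Z\subset\C^n$ be a normal Gorenstein cone of dimension $d\ge2$, smooth
outside $0$ and defined by linearly independent forms $f_1,\dots,f_k$ of degree
$m\ge2$. Suppose that for some $w\ge1$ every smoothing component of $Z$ has
dimension less than
\[
\rho=\dim_\C T^1_{Z,\ge w}-\dim_\C T^2_{Z,\ge2w},
\]
and that $Z$ is smoothable. Then $Z$ deforms to a non-smoothable isolated
Gorenstein singularity in $(\C^n,0)$ of dimension $d$, whose ideal is minimally
generated by $k$ functions of order $m$.
\end{proposition}

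\begin{proof}
\emph{Step 1: a formal family.} The formal semi-universal deformation of $Z$
can be chosen $\C^*$-equivariant \cite[\S2]{Pi}. Let $u=(u_1,\dots,u_\tau)$ be
coordinates dual to a homogeneous basis of $T^1_Z$. We give each coordinate the
degree of its basis vector as weight. The family has equations
\begin{equation}\label{eq:family}
f_i+\sum_{\gamma\neq0}u^\gamma f_{i,\gamma}(x),
\end{equation}
where $f_{i,\gamma}$ is a form of degree $m$ plus the weight of $u^\gamma$. The
base is defined by an invariant ideal $J\subset(u)^2$ of $\C[[u]]$, and the
obstruction map $(J/(u)J)^*\to T^2_Z$ is injective and equivariant. So $J$ is
generated by weighted homogeneous series, at most $\dim_\C T^2_{Z,j}$ of which
have weight $j$.

Let $\widehat B_w$ be the subspace of the base on which all coordinates of
weight $<w$ vanish. A monomial of degree at least two in the other coordinates
has weight at least $2w$. Thus the generators of $J$ of weight $<2w$ impose no
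condition, and $\dim\widehat B_w\ge\rho$ by Krull's theorem. Over
$\widehat B_w$ the equations \eqref{eq:family} have order at least $m$ along
the zero section.

\emph{Step 2: an analytic family.} Take a small representative of the analytic
semi-universal deformation, with base $B$, fibres $Z_b$, and equations
$F_i(x,b)$ such that $F_i(x,0)=f_i(x)$. Let $\Sigma\subset\C^n\times B$ be
defined by all $x$-derivatives of the $F_i$ of order $<m$.

The completion of this deformation is isomorphic to the one in Step 1. The
isomorphism is induced by a formal coordinate change of $\C^n$ over the base.
Over $\widehat B_w$ it takes the zero section to a section along which the
$F_i$ have order at least $m$. Hence $\widehat B_w$ embeds in the completion of
$\Sigma$, and $\dim(\Sigma,0)\ge\rho$.

Since $m\ge2$, the space $\Sigma$ lies in the critical locus of the family,
which is finite over $B$. So the image of $(\Sigma,0)$ in $B$ has dimension at
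least $\rho$, and it is not contained in the union of the smoothing components.
We can therefore choose $(p,b)\in\Sigma$, arbitrarily close to the origin, such
that $b$ lies on no smoothing component.

\emph{Step 3: $p$ is the only singular point of $Z_b$.} Put $c=n-d$, and let
$\Delta$ run over the $c\times c$ minors of the Jacobian matrix of the $f_i$.
As $Z\setminus\{0\}$ is smooth, there is an $\varepsilon>0$ with
\begin{equation}\label{eq:loj}
\sum_i\frac{|f_i(x)|}{|x|^m}+\sum_\Delta\frac{|\Delta(x)|}{|x|^{c(m-1)}}
\ge\varepsilon\qquad\text{for all }x\ne0.
\end{equation}
Write $F_i(p+x,b)=f_i(x)+r_i(x)$. The $r_i$ have order at least $m$, and they
tend to zero uniformly on a fixed ball as $(p,b)\to0$ in $\Sigma$. By Cauchy's
estimates, on a smaller fixed ball $D$ we have
\[
|r_i(x)|\le\eta|x|^m,\qquad|dr_i(x)|\le\eta|x|^{m-1},
\]
where $\eta\to0$ as $(p,b)\to0$. So for $(p,b)$ near the origin,
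\eqref{eq:loj} holds on $D\setminus\{0\}$ for the functions $f_i+r_i$ and their
minors, with $\varepsilon/2$ in place of $\varepsilon$. Thus $Z_b$ is smooth at
its points in $p+D$ other than $p$. For $(p,b)$ near the origin, all singular
points of $Z_b$ lie in $p+D$. This proves the claim.

By openness of versality, $(Z_b,p)$ is not smoothable. It is Gorenstein of
dimension $d$, being a nearby fibre of a flat deformation of $Z$. The parts of
degree $m$ of its equations are close to the $f_i$, hence linearly independent.
So these equations have order $m$ and form a minimal set of generators.
\end{proof}

\begin{theorem}\label{th:main}
There exist non-smoothable normal Gorenstein surface singularities in
$(\C^6,0)$ and non-smoothable isolated Gorenstein threefold singularities in
$(\C^7,0)$, with Betti numbers $(1,9,16,9,1)$. The nine equations can be taken
of order $8$ for surfaces and of order $16$ for threefolds. In both dimensions
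they can also be taken of any sufficiently large even order.
\end{theorem}

\begin{proof}
Choose $(d,q,w)$ as in Theorem \ref{th:est}.4, and let $Z=\psi^{-1}(X_d)$. It
is normal by Serre's criterion. The family
$(\psi\times\mathrm{id})^{-1}(X_{d+1})$ is a smoothing of $Z$; the argument
given for $d=2$ in the proof of Theorem \ref{th:est}.3 applies to $d=3$ as
well. By \eqref{eq:key},
\[
\rho=\tau-\dim_\C T^1_{Z,<w}-\dim_\C T^2_{Z,\ge2w}>\tau-\kappa q^n.
\]
By Theorem \ref{th:est}.3, the number $\rho$ exceeds the dimension of every
smoothing component. So Proposition \ref{pr:crit} applies with $k=9$ and
$m=2q$. The resulting singularity is normal, again by Serre's criterion. Its
minimal resolution is self-dual of length four, so the nine generators
determine the other Betti numbers.
\end{proof}

\begin{corollary}\label{co:edim}
For $2\le d\le5$, the least embedding dimension of a non-smoothable isolated
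Gorenstein singularity of dimension $d$ is $d+4$.
\end{corollary}

\begin{proof}
A Gorenstein singularity of codimension at most two is a complete intersection.
In codimension three it is defined by the Pfaffians of a skew matrix \cite{BE},
and in dimension at most six a general perturbation of this matrix smooths it
(cf.\ \cite{Wd}). So the embedding dimension is at least $d+4$. This value is
attained for $d=2,3$ by Theorem \ref{th:main}. For $d=4$ it is attained by
$X_4$, which is rigid by Lemma \ref{lm:segre}, and for $d=5$ by the rigid cone
over $\PP^2\times\PP^2$ (cf.\ \cite{Sch}).
\end{proof}

\begin{corollary}\label{co:aci}
For $d=2,3$ there is a non-smoothable isolated Cohen-Macaulay singularity of
dimension $d$ in $(\C^{d+4},0)$ which is defined by five equations.
\end{corollary}

\begin{proof}
Let $X$ be as in Theorem \ref{th:main}, with ideal $I$. Let
$h=(h_1,\dots,h_4)$ be general linear combinations of the nine generators. They
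form a regular sequence. Let $X'$ be defined by $I'=(h):I$; it contains $0$
because $I\neq(h)$. By \cite{PS}, the germ $X'$ is Cohen-Macaulay of dimension
$d$, we have $I=(h):I'$, and $I'/(h)\cong\omega_X$ is cyclic. So $I'$ is
generated by five elements.

Outside $X$, the space $X'$ is smooth by Bertini's theorem. On
$X\setminus\{0\}$, the tuple $h$ defines a section of
$\mathcal Hom(\cO_X^4,I/I^2)$ which is general in a generating space of
sections. It is therefore transversal to the rank strata. As $d<4$, it has
corank at most one, and its determinant vanishes along a smooth divisor. Near a
point of $X\setminus\{0\}$ we can thus write
\[
I=(z_1,\dots,z_4),\qquad(h)=(z_1,z_2,z_3,gz_4),
\]
where $z_1,\dots,z_4$ are local coordinates and $g$ is a unit or a further
coordinate. There $I'=(z_1,z_2,z_3,g)$. Hence $X'$ has an isolated singularity.

Suppose that $X'$ has a smoothing, and lift $h$ to elements $H$ of the ideal of
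its total space. Linking by $H$ gives a flat deformation of $X$ whose fibres
$X_t$ are linked to the fibres $X'_t$ (cf.\ \cite[\S2]{HU}). For $t\neq0$ the
fibre $X'_t$ is smooth. So $X_t$ is locally defined by $H$ and at most one more
equation, a determinant. Since $X_t$ is Gorenstein, it is a local complete
intersection by Kunz's theorem \cite{Ku}. Its singular points are isolated,
hence smoothable. By openness of versality $X$ is smoothable, a contradiction.
\end{proof}

\begin{remark}\label{rm:final}
\begin{itemize}
\item[(1)] The classical non-smoothable Gorenstein surface singularities are
the simple elliptic ones of degree at least $10$, which have embedding
dimension at least $10$ \cite{Pi}. Further examples come from the obstructions
of Wahl \cite{Wa1} and of Looijenga and Wahl \cite{LW}. In dimension three one
has the rigid Gorenstein quotient singularities (cf.\ \cite{Sch}) and Altmann's
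toric examples, such as the anticanonical cone over the first Hirzebruch
surface in $\C^9$ \cite{Al}. Non-smoothable Gorenstein curves were found by
Stevens \cite{St}.
\item[(2)] The singularities of Theorem \ref{th:main} are not pull-backs of the
cone over $\PP^2\times\PP^2$ or over $\PP^1\times\PP^1\times\PP^1$, although
they have the same Betti numbers. Indeed, a pull-back of codimension four and
dimension at most three is smoothed by a general translation of the defining
map.
\item[(3)] The cone $Z$ is explicit, but the non-smoothable germs are obtained
as general members of a family, and we do not write down their equations. We do
not claim that the orders $8$ and $16$ are minimal.
\end{itemize}
\end{remark}

\begin{thebibliography}{GLS}
\bibitem[Al]{Al} Altmann, K.: \emph{The versal deformation of an isolated toric
Gorenstein singularity.} Invent. Math. \textbf{128}, 443--479 (1997).
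\bibitem[An]{An} Andr\'e, M.: \emph{Homologie des alg\`ebres commutatives.}
Springer (1974).
\bibitem[BC]{BC} Behnke, K.; Christophersen, J.A.: \emph{Hypersurface sections
and obstructions (rational surface singularities).} Compositio Math.
\textbf{77}, 233--268 (1991).
\bibitem[BE]{BE} Buchsbaum, D.A.; Eisenbud, D.: \emph{Algebra structures for
finite free resolutions, and some structure theorems for ideals of codimension
3.} Amer. J. Math. \textbf{99}, 447--485 (1977).
\bibitem[Da]{Da} Danilov, V.I.: \emph{The geometry of toric varieties.} Russian
Math. Surveys \textbf{33}(2), 97--154 (1978).
\bibitem[Gr]{Gr} Greuel, G.-M.: \emph{Deformation and smoothing of
singularities.} In: Handbook of Geometry and Topology of Singularities I,
Springer (2020); arXiv:1903.03661.
\bibitem[GL]{GL} Greuel, G.-M.; Looijenga, E.: \emph{The dimension of smoothing
components.} Duke Math. J. \textbf{52}, 263--272 (1985).
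\bibitem[GLS]{GLS} Greuel, G.-M.; Lossen, C.; Shustin, E.: \emph{Introduction
to Singularities and Deformations.} Springer (2007).
\bibitem[HU]{HU} Huneke, C.; Ulrich, B.: \emph{The structure of linkage.} Ann.
of Math. \textbf{126}, 277--334 (1987).
\bibitem[Ia1]{Ia1} Iarrobino, A.: \emph{Reducibility of the families of
0-dimensional schemes on a variety.} Invent. Math. \textbf{15}, 72--77 (1972).
\bibitem[Ia2]{Ia2} Iarrobino, A.: \emph{Compressed algebras: Artin algebras
having given socle degrees and maximal length.} Trans. Amer. Math. Soc.
\textbf{285}, 337--378 (1984).
\bibitem[Ku]{Ku} Kunz, E.: \emph{Almost complete intersections are not
Gorenstein rings.} J. Algebra \textbf{28}, 111--115 (1974).
\bibitem[LW]{LW} Looijenga, E.; Wahl, J.: \emph{Quadratic functions and
smoothing surface singularities.} Topology \textbf{25}, 261--291 (1986).
\bibitem[Mu]{Mu} Mumford, D.: \emph{Pathologies IV.} Amer. J. Math.
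\textbf{97}, 847--849 (1975).
\bibitem[Mus]{Mus} Musta\c{t}\u{a}, M.: \emph{Jet schemes of locally complete
intersection canonical singularities.} Invent. Math. \textbf{145}, 397--424
(2001).
\bibitem[PS]{PS} Peskine, C.; Szpiro, L.: \emph{Liaison des vari\'et\'es
alg\'ebriques I.} Invent. Math. \textbf{26}, 271--302 (1974).
\bibitem[Pi]{Pi} Pinkham, H.: \emph{Deformations of algebraic varieties with
$G_m$ action.} Ast\'erisque \textbf{20} (1974).
\bibitem[Re]{Re} Reid, M.: \emph{Gorenstein in codimension 4 -- the general
structure theory.} Adv. Stud. Pure Math. \textbf{65}, 201--227 (2015);
arXiv:1304.5248.
\bibitem[Sch]{Sch} Schlessinger, M.: \emph{On rigid singularities.} Rice Univ.
Studies \textbf{59}(1), 147--162 (1973).
\bibitem[St]{St} Stevens, J.: \emph{Non-smoothable curve singularities.}
arXiv:2504.00854 (2025).
\bibitem[Wa1]{Wa1} Wahl, J.: \emph{Smoothings of normal surface singularities.}
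Topology \textbf{20}, 219--246 (1981).
\bibitem[Wa2]{Wa2} Wahl, J.: \emph{Milnor and Tjurina numbers for smoothings of
surface singularities.} Algebr. Geom. \textbf{2}, 315--331 (2015);
arXiv:1307.6491.
\bibitem[Wd]{Wd} Waldi, R.: \emph{Deformation von
Gorenstein-Singularit\"aten der Kodimension 3.} Math. Ann. \textbf{242},
201--208 (1979).
\end{thebibliography}
\end{document}
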